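\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\bK}{\mathbb K}
\newcommand{\bW}{\mathbb W}
\newcommand{\oW}{\overline{\mathbb W}}
\newcommand{\cM}{\mathcal M}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\br}{\mathbf r}
\newcommand{\T}{\otimes}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weyl modules and Pl\"ucker relations via branching]
{Weyl modules and semi-infinite Pl\"ucker relations via branching}
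\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the Feigin--Makedonskyi character
formula for the Weyl modules of $\msl_n[t]$. We show that the coefficients of
the quadratic form in this formula count sign changes, and deduce that the
formula obeys a branching rule from $n$ to $n-1$. The presentation of the
algebra of dual global Weyl modules by semi-infinite Pl\"ucker relations, and
its monomial basis, follow by counting dimensions.
\end{abstract}

\maketitle

\section*{Introduction}
The aim of this note is to simplify the proof of the main theorem of Feigin and
Makedonskyi \cite{FM1}, which computes the characters of the Weyl modules in
type $A$ and describes the coordinate ring of the semi-infinite flag variety.
The classical case shows what kind of argument to look for.

The flag minors of a generic matrix generate the sum of the dual irreducible
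$SL_n$-modules $V(\la)^*$. The Pl\"ucker relations show that the monomials
indexed by semi-standard tableaux span this algebra. To see that they form a
basis it is enough to count them, and the count is easy: erasing the entries
$n$ from a tableau gives the same recursion as restricting $V(\la)$ to
$\mgl_{n-1}$.

We show that this argument survives when matrix entries become power series.
Let $W(\la)$ and $\bW(\la)$ be the local and global Weyl modules of
$\msl_n[t]$ with highest weight $\la=\sum m_i\omega_i$. In \cite{FM1} an
integer $k(\sigma,\tau)\ge0$ is attached to two columns
$\sigma,\tau\subset\{1,\dots,n\}$ (see Definition \ref{snake}). Put
$(q)_r=\prod_{j=1}^r(1-q^j)$, $(q)_\la=\prod_i(q)_{m_i}$,
$x^\sigma=\prod_{i\in\sigma}x_i$ and
\begin{equation}\label{chi}
\chi_\la=\sum_{\br}q^{\sum_{\sigma<\tau}k(\sigma,\tau)r_\sigma r_\tau}\,
\frac{(q)_\la}{\prod_\sigma(q)_{r_\sigma}}\prod_\sigma(x^\sigma)^{r_\sigma},
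\end{equation}
where $\br=(r_\sigma)$ runs over the families of non-negative integers, indexed
by non-empty columns, with $\sum_{|\sigma|=i}r_\sigma=m_i$ for all $i$. We
prove the following results of \cite{FM1} for all $n$ and $\la$:
\begin{itemize}
\item $\ch W(\la)=\chi_\la$ and $\ch\bW(\la)=\chi_\la/(q)_\la$
(Theorem \ref{main});
\item the algebra $\bigoplus_\la\bW(\la)^*$ is the algebra of coefficients of
flag minors, it is defined by the semi-infinite Pl\"ucker relations, and it has
an explicit monomial basis (Corollary \ref{cormain}).
\end{itemize}

In \cite{FM1} the relations bound the character from above. The hard step is
the opposite bound. It comes from a basis in weight spaces of a tensor product
of evaluation $\msl_{2n}[t]$-modules, whose generating function is found by a
further induction. That proof also quotes the fusion realization of $W(\la)$
\cite{CL}, the relation between local and global characters \cite{CFK,N} and
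the embedding $\bW(\la+\mu)\subset\bW(\la)\T\bW(\mu)$ \cite{Kat}. The relations
were later recovered from vertex operators in \cite{FM2}. The simplest earlier
proof known to us is due to Makedonskyi \cite{Ma} and covers type $C$ as well.
It gets the lower bound from arcs over a toric degeneration, and it passes from
minors to Weyl modules using the Peter--Weyl theorem for current groups
\cite{FKM} together with \cite{CFK,N,Kat}.

Our strategy is different. We read $k(\sigma,\tau)$ as the number of sign
changes in the sequence
$|\sigma\cap\{1,\dots,c\}|-|\tau\cap\{1,\dots,c\}|$. Erasing the entry $n$ then
gives a recursion for $\chi_\la$. Restriction to $\mgl_{n-1}[t]$ gives the same
recursion, as an inequality, for $\ch W(\la)$. It remains to compare total
dimensions, and this takes only a Vandermonde determinant. Thus the character
formula needs no explicit basis, no toric degeneration and no Pl\"ucker
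relations. No theorem about Weyl modules is used without proof.

Some comments on the origin of the ingredients are in order. First, the
branching of $W(\la)$ and the comparison with evaluation modules \cite{FL} are
due to Chari and Loktev \cite{CL}. We include a short version of their
argument, based on coinvariants and on Garland's identity \cite{G,CP}. Second,
the proofs of Propositions \ref{relations} and \ref{span} follow \cite{FM1};
Lemma \ref{weight} replaces the term orders of \cite{FM1,Ma}. Third, the
recursion itself is the known branching rule for $q$-Whittaker polynomials
\cite[Chapter VI]{Mac}. Other statistics on tuples of columns that obey it are
studied in \cite{BRV}, where they are also expressed through intersections of
coloured lattice paths in the sense of \cite{GW}. Our contribution is the link
between this rule and \eqref{chi}, namely Lemma \ref{leader} and Proposition
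\ref{branching}.

The note has three sections. Section \ref{generalities} treats the function
$k(\sigma,\tau)$ and the basic properties of Weyl modules. In Section
\ref{Pluecker} we use the relations to find a spanning set of monomials.
Section \ref{Weyl} contains the proof of the character formula; it relies on
Section \ref{Pluecker} only for the final corollary.

\section{Generalities}\label{generalities}
We work over a field $\bK$ of characteristic zero and write
$[c]=\{1,\dots,c\}$. Inequalities between characters are coefficient-wise.

\subsection{Columns}
A \emph{column} is a subset of $[n]$, written increasingly from top to bottom.
We write $\sigma<\tau$ if $|\sigma|>|\tau|$, or if $|\sigma|=|\tau|$ and the
largest element of the symmetric difference lies in $\tau$. This is a total
order.

\begin{dfn}[{\cite{FM1}}]\label{snake}
Place two columns $\sigma<\tau$ side by side with their top rows aligned. The
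\emph{snake} starts at the bottom entry of $\sigma$. From an entry it moves to
the other entry of the same row if that entry exists and is strictly smaller;
such a move is a \emph{turn}. Otherwise it moves one row up in the same column,
or stops if it is in the top row. Let $P(\sigma,\tau)$ be the set of visited
entries, and let $k(\sigma,\tau)=|P(\sigma,\tau)|-|\sigma|$ be the number of
turns. We put $k(\sigma,\sigma)=0$.
\end{dfn}

The values strictly decrease along the snake. For any two columns put
\[
d_c=d_c(\sigma,\tau)=|\sigma\cap[c]|-|\tau\cap[c]|,\qquad 0\le c\le n.
\]
Then $\sigma<\tau$ if and only if the last non-zero $d_c$ is positive. Let
$\kappa(\sigma,\tau)$ be the number of sign changes in $(d_0,\dots,d_n,1)$,
with zeros ignored. We say that $\sigma$ \emph{leads at} $c$ if the first
non-zero term of $(d_c,\dots,d_n,1)$ is positive, and that $\tau$ leads at $c$
otherwise.

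\begin{lem}\label{leader}
Let $\sigma<\tau$.

$a)$ The snake visits an entry $c$ of a column if and only if this column leads
at $c$.

$b)$ $\kappa(\sigma,\tau)=k(\sigma,\tau)$ and
$\kappa(\tau,\sigma)=k(\sigma,\tau)+1$.
\end{lem}
\begin{proof}
Let $\rho$ be the leader at $c$ and let $\rho'$ be the other column, so that
$|\rho\cap[c]|\ge|\rho'\cap[c]|$. The leader at $c-1$ is $\rho'$ exactly when
$|\rho\cap[c-1]|<|\rho'\cap[c-1]|$. This happens exactly when $c$ is an entry
of $\rho$ and $\rho'$ has a smaller entry in the same row, which is the
condition for a turn. In that case the smaller entry is the largest element of
$\rho'\cap[c-1]$.

The leader at $n$ is $\sigma$. By descending induction on $c$, the first entry
$\le c$ visited by the snake is therefore the largest entry $\le c$ of the
leader at $c$ (and there is none if the leader has none). This proves $a)$. It
also shows that turns correspond to changes of leader, that is, to sign changes
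in $(d_0,\dots,d_n,1)$. Finally, $(-d_0,\dots,-d_n,1)$ has one more sign
change, because the last non-zero $d_c$ is positive.
\end{proof}

\begin{example}
For $\sigma=\{1,4,5\}$ and $\tau=\{2,3,6\}$ the snake is $5,4,3,2,1$, with
turns at $4$ and $2$. The sequence $(d_c)=(0,1,0,-1,0,1,0)$ changes sign twice,
and $\tau$ leads at $2$ and $3$ only.
\end{example}

\subsection{Weyl modules}
Let $\la=(\la_1\ge\dots\ge\la_n\ge0)$ be a partition. Its diagram has $m=\la_1$
columns, of lengths $p_1\ge\dots\ge p_m$. Exactly $m_i=\la_i-\la_{i+1}$ of them
have length $i$, where $\la_{n+1}=0$. Dominant weights of $\msl_n$ correspond
to $\la_n=0$. For the sake of induction we allow $\la_n>0$, and we define
$\chi_\la$ by \eqref{chi} in this case too.

Let $E_{ij}$ be the matrix units and let $\fh\subset\msl_n$ be the diagonal
subalgebra. We write $gt^l$ for $g\T t^l$ and put
$E_{ij}(s)=\sum_{l\ge0}E_{ij}t^l\,s^l$.

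\begin{dfn}[{\cite{CP}}]
The global Weyl module $\bW(\la)$ is the $\msl_n[t]$-module generated by a
vector $v$ of weight $\la$ subject to
\begin{equation}\label{weyl}
(E_{ij}t^l)v=0,\qquad E_{ji}^{\la_i-\la_j+1}v=0\qquad(i<j,\ l\ge0).
\end{equation}
The local Weyl module $W(\la)$ is its quotient by the relations $t\fh[t]v=0$.
\end{dfn}

We let the identity matrix $I$ act by $|\la|$, and $It^l$ by zero for $l>0$.
Then $W(\la)$ is a $\mgl_n[t]$-module with
$(E_{ii}t^l)v=\delta_{l,0}\la_iv$. In characters, $x_i$ records the eigenvalue
of $E_{ii}$ and $q$ records the $t$-degree.

The space $U(\msl_n)v$ is finite-dimensional. By the PBW theorem, so is every
graded component of $\bW(\la)$. Hence, for highest weight vectors in
subquotients of Weyl modules, the relations of the second kind in \eqref{weyl}
hold automatically.

For $1\le i<n$ put $\alpha_i^\vee=E_{ii}-E_{i+1,i+1}$ and
\[
H_i(s)=\exp\Bigl(-\sum_{l\ge1}\frac{\alpha_i^\vee t^l}{l}s^l\Bigr)
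=\sum_{r\ge0}H_{i,r}s^r.
\]

\begin{lem}[{\cite{G,CP}}]\label{garland}
Let $a,r\ge0$ and $a+r>m_i$. Then the coefficient of $s^r$ in
$E_{i+1,i}(s)^aH_i(s)v$ vanishes in $\bW(\la)$.
\end{lem}
\begin{proof}
Let $u,z$ be formal variables, $s=-uz$ and $D=1-st$. Then
\[
\begin{pmatrix}1&ut\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix}=
\begin{pmatrix}1&0\\z/D&1\end{pmatrix}\begin{pmatrix}D&0\\0&1/D\end{pmatrix}
\begin{pmatrix}1&ut/D\\0&1\end{pmatrix}.
\]
By the Campbell--Hausdorff formula, the corresponding identity between
exponentials holds in every $\msl_2[t]$-module. Applying it to $v$ gives
\[
\exp(uE_{i,i+1}t)\exp(zE_{i+1,i})v=\exp\bigl(zE_{i+1,i}(s)\bigr)H_i(s)v.
\]
The left side has degree at most $m_i$ in $z$. Now take the coefficient of
$u^rz^{a+r}$.
\end{proof}

Every vector of $U(t\fh[t])v$ has weight $\la$ and satisfies \eqref{weyl}. So
$U(t\fh[t])$ acts on $\bW(\la)$ by the $\msl_n[t]$-endomorphisms $v\mapsto hv$.
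This commutative algebra is generated by the $H_{i,r}$, and those with $r>m_i$
act by zero (take $a=0$ in Lemma \ref{garland}). Thus $\bW(\la)$ is a graded
module over the polynomial ring
\[
A=\bK[H_{i,r}:\ 1\le i<n,\ 1\le r\le m_i],
\]
and $W(\la)=\bW(\la)/A_+\bW(\la)$, where $A_+$ is the ideal of positive degree
elements.

The maps $\bW(\la+\mu)\to\bW(\la)\T\bW(\mu)$, $v\mapsto v\T v$, make the sum of
graded duals $\bW=\bigoplus_{\la_n=0}\bW(\la)^*$ into a commutative algebra.

\section{Semi-infinite Pl\"ucker relations}\label{Pluecker}
In this section $\la_n=0$, and all columns are non-empty and different from
$[n]$.

\subsection{The relations}
Let $R$ be the polynomial ring in variables $X_\sigma^{(l)}$ of $t$-degree
$l\ge0$, and put $X_\sigma(s)=\sum_lX_\sigma^{(l)}s^l$. We extend $X_\sigma$ to
arbitrary sequences of indices by skew-symmetry. The component $R(\la)$ is
spanned by the monomials whose columns have lengths $p_1,\dots,p_m$.

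Consider the $n\times n$ matrix with entries $z_{ij}(s)=\sum_lz_{ij}^{(l)}s^l$.
Let $M_\sigma(s)$ be its minor in the rows $1,\dots,|\sigma|$ and the columns
$\sigma$. The coefficients of these minors generate a subalgebra
$\cM\subset\bK[z_{ij}^{(l)}]$, and $X_\sigma(s)\mapsto M_\sigma(s)$ is a
surjection $R\to\cM$. The image of $R(\la)$ has degree $\la_i$ in the $i$-th
row, so $\cM$ is graded by $\la$.

For $\sigma<\tau$ we alternate $X_\sigma(s)X_\tau(s')$ over the entries of the
snake:
\[
\Phi_{\sigma,\tau}(s,s')=\sum_\pi\sgn(\pi)X_{\pi\sigma}(s)X_{\pi\tau}(s').
\]
Here $\pi$ permutes the entries on the snake and leaves the others in place.
The sum is over cosets modulo the permutations that keep every entry in its
column.

\begin{dfn}[{\cite{FM1}}]
The \emph{semi-infinite Pl\"ucker relations} are the coefficients of the series
\begin{equation}\label{plucker}
\frac{\partial^j\Phi_{\sigma,\tau}}{\partial s^j}(s,s')\Big|_{s'=s},
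\qquad \sigma<\tau,\quad 0\le j<k(\sigma,\tau).
\end{equation}
Let $\oW$ be the quotient of $R$ by the ideal they generate.
\end{dfn}

Thus $\Phi_{\sigma,\tau}(s,s')$ is divisible by $(s-s')^{k(\sigma,\tau)}$ in
$\oW[[s,s']]$.

\begin{prop}\label{relations}
The relations \eqref{plucker} hold in $\cM$.
\end{prop}
\begin{proof}
By the Leibniz rule, distribute the $j$ derivatives among the rows of the first
minor. For a fixed distribution, the sum over $\pi$ is an alternating
multilinear function of $|\sigma|+k(\sigma,\tau)$ vectors, one for each
$c\in P(\sigma,\tau)$. The coordinates of such a vector are
$z_{1c}(s),\dots,z_{|\sigma|c}(s)$ and at most $j$ derivatives of these series.
Since $j<k(\sigma,\tau)$, there are more vectors than coordinates, and the sum
vanishes.
\end{proof}

\subsection{A spanning set}
To a column $\sigma$ we attach the vector $w(\sigma)$ with coordinates
\[
w_{b,c}(\sigma)=\begin{cases}|\sigma\cap[c]|,&b\in\sigma,\\
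0,&b\notin\sigma,\end{cases}\qquad 1\le b\le c\le n.
\]
We compare such vectors lexicographically, listing the coordinates by
decreasing $b$ and, for fixed $b$, by increasing $c$.

\begin{lem}\label{weight}
If $\pm X_{\sigma'}(s)X_{\tau'}(s')$ is a non-zero term of $\Phi_{\sigma,\tau}$
coming from a non-trivial coset, then
$w(\sigma')+w(\tau')<w(\sigma)+w(\tau)$.
\end{lem}
\begin{proof}
Let $b$ be the largest entry that moves to the other column. In each column the
length and the entries greater than $b$ are unchanged, and hence so is the
number of entries in $[c]$ for $c\ge b$. In particular the coordinates $(b',c)$
with $b'>b$ are unchanged.

By Lemma \ref{leader}, $b$ leaves the column that leads at $b$. The other
column did not contain $b$, since the term is non-zero. So the coordinate
$(b,c)$ of the sum changes by $-d_c$ if $\sigma$ leads at $b$, and by $d_c$ if
$\tau$ does. By the definition of the leader, the first non-zero change is
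negative, provided that there is one. If we had $d_b=\dots=d_n=0$, then
$\sigma$ would lead at $b$ and $d_{b-1}=-1$, contrary to $\sigma<\tau$.
\end{proof}

We call a monomial $X_{\sigma^1}^{(l_1)}\cdots X_{\sigma^m}^{(l_m)}$ with
$\sigma^1\le\dots\le\sigma^m$ \emph{standard} if for all $b$
\[
l_b\ge\sum_{a<b}k(\sigma^a,\sigma^b),\qquad\text{and}\qquad
l_b\le l_{b+1}\ \text{ whenever }\ \sigma^b=\sigma^{b+1}.
\]
These are the monomials considered in \cite{FM1}. Grouping them by the
multiplicities $r_\sigma$ of the columns, we see that the standard monomials in
$R(\la)$ have generating function $\chi_\la/(q)_\la$.

\begin{prop}\label{span}
The standard monomials span $\oW$.
\end{prop}
\begin{proof}
Let $\xi\ne0$ be a linear function on one $t$-degree component of $\oW(\la)$,
extended by zero to the others. We must find a standard monomial on which $\xi$
does not vanish. Among the tuples $\sigma^1\le\dots\le\sigma^m$ for which the
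polynomial
\[
f(y_1,\dots,y_m)=\xi\bigl(X_{\sigma^1}(y_1)\cdots X_{\sigma^m}(y_m)\bigr)
\]
is non-zero, choose one with the smallest $\sum_aw(\sigma^a)$. Let
$\sigma^a<\sigma^b$. By Lemma \ref{weight}, $f$ does not change if we replace
$X_{\sigma^a}(y_a)X_{\sigma^b}(y_b)$ by $\Phi_{\sigma^a,\sigma^b}(y_a,y_b)$.
Therefore
\[
f=g\prod_{a<b}(y_b-y_a)^{k(\sigma^a,\sigma^b)}
\]
for a polynomial $g$. Both $f$ and the product are symmetric in the variables
attached to equal columns, hence so is $g$. Let $y_1^{l_1}\cdots y_m^{l_m}$ be
the leading monomial of $f$ in the lexicographic order with $y_m>\dots>y_1$.
Then $X_{\sigma^1}^{(l_1)}\cdots X_{\sigma^m}^{(l_m)}$ is standard, and $\xi$
does not vanish on it.
\end{proof}

\section{The character formula}\label{Weyl}
For $\mu=(\mu_1,\dots,\mu_{n-1})$ we write $\mu\prec\la$ if
$\la_i\ge\mu_i\ge\la_{i+1}$ for all $i<n$. In this case we put
\[
\psi_{\la/\mu}=\prod_{i=1}^{n-1}\binom{m_i}{\la_i-\mu_i}_q,
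\qquad\text{where }\ \binom{a}{b}_q=\frac{(q)_a}{(q)_b(q)_{a-b}}.
\]

\subsection{Branching of the generating function}
Recall MacMahon's formula: a $q$-multinomial coefficient counts the
rearrangements of a multiset by their number of inversions. Together with Lemma
\ref{leader}$\,b)$ it turns \eqref{chi} into
\begin{equation}\label{tuples}
\chi_\la=\sum_{(\sigma^1,\dots,\sigma^m)}
q^{\sum_{a<b}\kappa(\sigma^a,\sigma^b)}\,x^{\sigma^1}\cdots x^{\sigma^m},
\end{equation}
where the sum is over all tuples of columns with $|\sigma^a|=p_a$. Indeed, a
pair $a<b$ contributes the value of $k$ on its two columns, plus one if
$\sigma^a>\sigma^b$, and such inversions occur only between columns of equal
length.

\begin{prop}\label{branching}
For $n\ge2$,
\[
\chi_\la(x_1,\dots,x_n)=\sum_{\mu\prec\la}\psi_{\la/\mu}\,
x_n^{|\la|-|\mu|}\,\chi_\mu(x_1,\dots,x_{n-1}).
\]
\end{prop}
\begin{proof}
In \eqref{tuples} fix the set $S=\{a:n\in\sigma^a\}$; it contains all $a$ with
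$p_a=n$. Erase $n$ from the columns and sort them by decreasing length, keeping
the order of columns whose new lengths are equal. Empty columns can be dropped,
because $\kappa(\sigma,\emptyset)=0$. This is a bijection onto all tuples of
subsets of $[n-1]$ of a shape $\mu\prec\la$, where $\la_i-\mu_i$ is the number
of $a\in S$ with $p_a=i$.

Take $a<b$ and let $d_c=d_c(\sigma^a,\sigma^b)$. Since $d_n\ge0$, the number
$\kappa(\sigma^a,\sigma^b)$ counts the sign changes in $(d_0,\dots,d_{n-1},1)$.
If $d_{n-1}\ge0$, the two columns keep their order, and their contribution to
the exponent of $q$ is unchanged. If $d_{n-1}<0$, they are interchanged. The
sequence becomes $(-d_0,\dots,-d_{n-1},1)$, so the contribution drops by one.
The second case occurs exactly when
\[
p_a=p_b,\qquad a\in S,\qquad b\notin S.
\]
By MacMahon's formula, the generating function of the number of such pairs,
over all $S$ that give the shape $\mu$, is $\psi_{\la/\mu}$.
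\end{proof}

\subsection{Branching of Weyl modules}
Let $n\ge2$, let $\fn\subset\mgl_{n-1}$ be the subalgebra of strictly lower
triangular matrices, and put $C=W(\la)/\fn[t]W(\la)$. We denote by $C_\mu$ the
component of $\mgl_{n-1}$-weight $\mu$.

\begin{lem}\label{coinv}
The space $C_\mu$ vanishes unless $\mu\prec\la$, and then its graded dimension
is at most $\psi_{\la/\mu}$.
\end{lem}
\begin{proof}
Put $\nu_i=\la_i-\mu_i$. By the PBW theorem, $C$ is spanned by the products of
the commuting operators $E_{ni}t^l$, $i<n$, applied to $v$. So we may assume
that all $\nu_i\ge0$. Take sets of variables
$Y_i=\{y_{i,1},\dots,y_{i,\nu_i}\}$, and let $\Lambda$ be the ring of
polynomials that are symmetric in each $Y_i$. The linear map
\[
\eta:\ \prod_{i,j}y_{i,j}^{l_{i,j}}\longmapsto
\prod_{i,j}\bigl(E_{ni}t^{l_{i,j}}\bigr)v
\]
restricts to a surjection $\Lambda\to C_\mu$. For $i<n$ and $l>0$ the operator
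$-E_{ii}t^l$ acts on $C_\mu$, and $\eta$ intertwines it with multiplication by
the power sum $\sum_jy_{i,j}^l$. Hence the kernel of $\Lambda\to C_\mu$ is an
ideal.

We claim that this ideal contains the complete symmetric polynomials $h_r(Y_i)$
for all $r\ge0$ with $r>m_i-\nu_i$. The vector $\eta(h_r(Y_i))$ is the
coefficient of $s^r$ in
\begin{equation}\label{hr}
E_{ni}(s)^{\nu_i}\prod_{j\ne i}E_{nj}^{\nu_j}\,v.
\end{equation}
By Lemma \ref{garland}, the coefficient of $s^r$ in $E_{i+1,i}(s)^{\nu_i}v$
vanishes in $W(\la)$. This proves the claim for $i=n-1$. For $i<n-1$ consider
\[
E_{n,i+1}^{\nu_i}\prod_{j\ne i}E_{nj}^{\nu_j}\cdot E_{i+1,i}(s)^{\nu_i}v
\]
and move the factors $E_{i+1,i}(s)$ to the far left, where they give zero in
$C$. The only non-zero commutator involved is
$[E_{n,i+1},E_{i+1,i}(s)]=E_{ni}(s)$. So in $C$ this series equals
$(\nu_i+\nu_{i+1})!/\nu_{i+1}!$ times \eqref{hr}, and the claim follows.

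If some $\nu_i>m_i$, the ideal contains $h_0=1$ and $C_\mu=0$. Otherwise, by
the first row of the Jacobi--Trudi determinant, it contains every Schur
polynomial $s_\gamma(Y_i)$ with $\gamma_1>m_i-\nu_i$. The remaining Schur
polynomials in $Y_i$ are indexed by the diagrams in a
$\nu_i\times(m_i-\nu_i)$ rectangle, whose generating function is
$\binom{m_i}{\nu_i}_q$.
\end{proof}

\begin{prop}\label{upper}
$\ch W(\la)\le\chi_\la$.
\end{prop}
\begin{proof}
We use induction on $n$; for $n=1$ both sides equal $x_1^{\la_1}$. By the
\emph{type} of a homogeneous weight vector we mean the sequence
$(\mu_1,\dots,\mu_{n-1},l)$ formed by its $\mgl_{n-1}$-weight and its
$t$-degree. We order types lexicographically. Lift a basis of $C$ to
homogeneous weight vectors $u_1,u_2,\ldots\in W(\la)$ of weakly decreasing
types; there are finitely many by Lemma \ref{coinv}. Put
$F_j=\sum_{i\le j}U(\mgl_{n-1}[t])u_i$.

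The algebra $\fn[t]$ lowers weights, and all weights of $W(\la)$ lie below
$\la$. Hence $W(\la)=\sum_iU(\fn[t])u_i$. Since $\fn[t]$ also lowers types,
every vector whose type is greater than that of $u_j$ lies in $F_{j-1}$. This
applies to $(E_{ab}t^l)u_j$ for $a<b<n$, $l\ge0$, and to $(E_{aa}t^l)u_j$ for
$a<n$, $l>0$. So if $u_j$ has type $(\mu,l)$, then $F_j/F_{j-1}$ is a quotient
of the $\mgl_{n-1}[t]$-module $W(\mu)$ with the grading shifted by $l$, and
$E_{nn}$ acts on it by $|\la|-|\mu|$. Lemma \ref{coinv} now gives
\[
\ch W(\la)\le\sum_{\mu\prec\la}\psi_{\la/\mu}\,x_n^{|\la|-|\mu|}\ch W(\mu).
\]
We conclude by the induction hypothesis and Proposition \ref{branching}.
\end{proof}

\subsection{Evaluation modules}
From now on $\la_n=0$. Let $e_\sigma$, $|\sigma|=p$, be the standard basis of
$\bigwedge^p\bK^n$, and put
\[
T=\textstyle\bigwedge^{p_1}\bK^n\T\dots\T\bigwedge^{p_m}\bK^n\T
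\bK[y_1,\dots,y_m].
\]
An element $gt^l\in\msl_n[t]$ acts on $T$ by $\sum_ay_a^lg^{(a)}$, where
$g^{(a)}$ is the action of $g$ on the $a$-th factor. The vector
$v_T=e_{[p_1]}\T\dots\T e_{[p_m]}$ satisfies \eqref{weyl}, so there is a
homomorphism $\phi:\bW(\la)\to T$ with $\phi(v)=v_T$. We have
\[
H_i(s)v_T=\prod_{a:\,p_a=i}(1-sy_a)\,v_T.
\]
Since elementary symmetric polynomials are algebraically independent, this
identifies $A$ with a subring of $\bK[y_1,\dots,y_m]$, and $\phi$ is
$A$-linear.

\begin{thm}\label{main}
For every dominant integral weight $\la$ of $\msl_n$,
\[
\ch W(\la)=\chi_\la,\qquad \ch\bW(\la)=\chi_\la/(q)_\la,
\]
where $\chi_\la$ is given by \eqref{chi}. Moreover, $\phi$ is injective.
\end{thm}
\begin{proof}
Let $D=\prod_a\binom{n}{p_a}$. By \eqref{tuples}, $D$ is the sum of the
coefficients of $\chi_\la$. So $N=\dim W(\la)\le D$ by Proposition \ref{upper}.
Lift a basis of $W(\la)$ to homogeneous weight vectors
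$u_1,\dots,u_N\in\bW(\la)$. By the graded Nakayama lemma they generate
$\bW(\la)$ over $A$.

Extend scalars in $T$ to the field $L=\bK(y_1,\dots,y_m)$; this gives a space
of dimension $D$. The $L$-span of the image of $\phi$ is stable under
$\sum_ay_a^lg^{(a)}$ for all $l$. By the Vandermonde determinant it is stable
under each $g^{(a)}$. It contains $v_T$, so it is the whole space. On the other
hand it is spanned by $\phi(u_1),\dots,\phi(u_N)$. Hence $N=D$, and these
vectors are linearly independent over $L$.

Since $N=D$, the inequality of Proposition \ref{upper} is an equality. The
linear independence shows that $u_1,\dots,u_N$ is an $A$-basis of $\bW(\la)$
and that $\phi$ is injective. Finally, the graded dimension of $A$ is
$1/(q)_\la$.
\end{proof}

\begin{rem}
Chari and Loktev \cite{CL} proved that $\ch W(\la)$ satisfies the recursion of
Proposition \ref{branching}. For a reader who takes this result as given, Lemma
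\ref{leader} and Proposition \ref{branching} are a complete proof of the
formula $\ch W(\la)=\chi_\la$.
\end{rem}

\begin{cor}\label{cormain}
There are isomorphisms of graded algebras $\oW\simeq\cM\simeq\bW$, and the
standard monomials form a basis of these algebras.
\end{cor}
\begin{proof}
Define an algebra homomorphism $\theta:R\to\bW$ by sending $X_\sigma^{(l)}$ to
the linear function on $\bW(\omega_{|\sigma|})$ that takes the coefficient of
$e_\sigma y_1^l$ in $\phi(\cdot)$. In general $\phi$ is the composition
$\bW(\la)\to\bigotimes_a\bW(\omega_{p_a})\to T$. So a monomial
$\prod_aX_{\sigma^a}^{(l_a)}\in R(\la)$ with $|\sigma^a|=p_a$ is sent to the
coefficient of
\[
e_{\sigma^1}\T\dots\T e_{\sigma^m}\T y_1^{l_1}\cdots y_m^{l_m}
\]
in $\phi(\cdot)$. As $\phi$ is injective, $\theta$ is surjective.

We check that $\theta$ factors through $\cM$. Let $F\in R(\la)$ vanish in
$\cM$, and let $\widetilde F$ be the corresponding linear combination of
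coefficient functions on $T$, so that $\theta(F)=\widetilde F\circ\phi$. A
matrix $g(t)\in SL_n(\bK[t])$ acts on $T$ by $g(y_1)\T\dots\T g(y_m)$. The
coordinates of $g(y)e_{[p]}$ are the minors $M_\sigma(y)$ of the transpose of
$g$. Hence $\widetilde F(gv_T)$ is the value of $F$ on these minors, which is
zero. Take $g=(1+c_1\zeta_1)\cdots(1+c_r\zeta_r)$, where $c_j\in\bK$ and each
$\zeta_j$ has the form $E_{ab}t^l$ with $a\ne b$. The coefficient of
$c_1\cdots c_r$ gives $\widetilde F(\zeta_1\cdots\zeta_rv_T)=0$. The elements
$E_{ab}t^l$ generate $\msl_n[t]$, so $\theta(F)=0$.

Together with Proposition \ref{relations} this gives surjections
\[
\oW(\la)\twoheadrightarrow\cM(\la)\twoheadrightarrow\bW(\la)^*.
\]
The standard monomials span $\oW(\la)$ by Proposition \ref{span}. By Theorem
\ref{main}, their number in each $t$-degree is the dimension of the same
component of $\bW(\la)^*$. So they form a basis, and both surjections are
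isomorphisms.
\end{proof}

\begin{rem}
The proof used only that $F$ vanishes on the minors of matrices in
$SL_n(\bK[t])$. Therefore \eqref{plucker} generates the multi-homogeneous ideal
of the $SL_n[[t]]$-orbit of the highest weight lines in
$\prod_p\mathbb P\bigl((\bigwedge^p\bK^n)[[t]]\bigr)$. This is the description
of the reduced semi-infinite flag variety obtained in \cite{FM1}.
\end{rem}

\begin{thebibliography}{FKM}

\bibitem[BRV]{BRV} A.~Bhattacharya, T.~V.~Ratheesh, S.~Viswanath,
\emph{$q$-Whittaker polynomials: bases, branching and direct limits},
arXiv:2412.00116.

\bibitem[CFK]{CFK} V.~Chari, G.~Fourier, T.~Khandai,
\emph{A categorical approach to Weyl modules},
Transform. Groups 15 (2010), 517--549.

\bibitem[CL]{CL} V.~Chari, S.~Loktev,
\emph{Weyl, Demazure and fusion modules for the current algebra of
$\msl_{r+1}$}, Adv. Math. 207 (2006), 928--960.

\bibitem[CP]{CP} V.~Chari, A.~Pressley,
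\emph{Weyl modules for classical and quantum affine algebras},
Represent. Theory 5 (2001), 191--223.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi,
\emph{Duality theorems for current groups}, Israel J. Math. 248 (2022).

\bibitem[FL]{FL} B.~Feigin, S.~Loktev,
\emph{On generalized Kostka polynomials and the quantum Verlinde rule},
Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61--79.

\bibitem[FM1]{FM1} E.~Feigin, I.~Makedonskyi,
\emph{Semi-infinite Pl\"ucker relations and Weyl modules}, arXiv:1709.05674.

\bibitem[FM2]{FM2} E.~Feigin, I.~Makedonskyi,
\emph{Vertex algebras and coordinate rings of semi-infinite flags},
arXiv:1804.03359.

\bibitem[G]{G} H.~Garland,
\emph{The arithmetic theory of loop algebras}, J. Algebra 53 (1978), 480--551.

\bibitem[GW]{GW} A.~Garbali, M.~Wheeler,
\emph{Modified Macdonald polynomials and integrability},
Comm. Math. Phys. 374 (2020), 1809--1876.

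\bibitem[Kat]{Kat} S.~Kato,
\emph{Demazure character formula for semi-infinite flag varieties},
Math. Ann. 371 (2018), 1769--1801.

\bibitem[Ma]{Ma} I.~Makedonskyi,
\emph{Semi-infinite Pl\"ucker relations and arcs over toric degeneration},
arXiv:2006.04172.

\bibitem[Mac]{Mac} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[N]{N} K.~Naoi,
\emph{Weyl modules, Demazure modules and finite-dimensional representations of
non-simply laced type}, Adv. Math. 229 (2012), 875--934.

\end{thebibliography}

\end{document}
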